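\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Lh}{\mathfrak{h}}
\newcommand{\Lv}{\mathfrak{v}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\smooth}{C^{\infty}}

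\begin{document}

\title{A SHORT PROOF OF THE SMOOTH CLASSIFICATION OF COMMUTING EXPANDING MAPS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Spatzier and Yang: a genuinely higher rank
$\Z^k_+$ action containing an expanding map is $\smooth$ conjugate to an affine
action on an infra-nilmanifold. Starting from the topological conjugacy of Gromov
and Shub, we approximate its coordinates by averages of smooth maps, and we use the
density of backward orbits to exclude critical points. The mixing estimate that
controls the approximation is proved directly by a commutator argument. The proof
needs no solenoids, no Pesin theory and no equidistribution theorem, and it treats
all dimensions together.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Higher rank expanding actions}
Let $G$ be a simply connected nilpotent Lie group. A map of the form
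$x\mapsto gL(x)$, where $g\in G$ and $L$ is a continuous endomorphism of $G$, is
called {\em affine}. An {\em infra-nilmanifold} is a quotient $\Pi\backslash G$,
where $\Pi$ is a torsion free cocompact discrete subgroup of $G\rtimes Q$ for a
finite group $Q\subset\Aut(G)$. A self-map of $\Pi\backslash G$ is {\em affine} if
it lifts to an affine map of $G$.

Let $M$ be a compact connected manifold without boundary. A smooth self-map of $M$
is {\em expanding} if, in some Riemannian metric, its derivative stretches all
vectors by at least a factor $\lambda>1$. By the work of Shub \cite{Sh} and Gromov
\cite{Gr}, such a map is topologically conjugate to an affine map of an
infra-nilmanifold. For a single map the conjugacy is usually not differentiable.
Spatzier and Yang \cite{SY} proved that it is smooth when the map belongs to a
commuting family with the following property.

\begin{definition}[{\cite[Definition 1.1]{SY}}]\label{def:rank}
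A $\smooth$ action $\rho$ of $\Z^k_+$, $k\geq 2$, is {\em genuinely higher rank} if
there is no sub-semigroup $S$ of finite index in $\Z^k$ such that some finite
extension of $\rho|_S$ has a nontrivial continuous quotient factoring through a
finite extension of a $\Z_+$ action.
\end{definition}

Here $S\subset \Z^k_+$ has finite index in $\Z^k$ if the group it generates does.
The purpose of this paper is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.2]{SY}}]\label{thm:main}
Let $\rho$ be a genuinely higher rank $\smooth$ action of $\Z^k_+$, $k\geq2$, on $M$,
and assume that $\rho(a)$ is expanding for some $a\in\Z^k_+$. Then there is a
$\smooth$ diffeomorphism from $M$ to an infra-nilmanifold which conjugates $\rho$ to
an action by affine maps.
\end{theorem}

\subsection{Related results}
The proof in \cite{SY}, which is the only earlier one we know of, adapts the
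classification of higher rank Anosov actions on nilmanifolds due to Fisher, Kalinin
and Spatzier \cite{FKS} and to Rodriguez Hertz and Wang \cite{RHW}. It makes the
action invertible on a solenoid and derives exponential mixing there from the
equidistribution theorem of Green and Tao \cite{GT}. Cohomological equations are then
solved in distributions and regularized by theorems of Rauch--Taylor type.
Nondegeneracy of the solutions comes from Pesin and Ledrappier--Young theory, and
uniform hyperbolicity from a theorem of Ma\~n\'e. Exotic smooth structures and small
dimensions are dealt with separately.

None of these steps occurs below, but we keep two ideas from that line of work. From
\cite{FKS} we take the use of an element close to a Weyl chamber wall, for which
mixing is much faster than the motion in one coarse Lyapunov direction. From
\cite{RHW} we take the plan of crossing the walls one at a time, obtaining each new
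foliation from the level sets of a coordinate of the conjugacy. The difference lies
in how this plan is carried out. The coordinate is shown to be smooth by a pointwise
approximation, which applies to all nilpotent groups at once (Proposition
\ref{prop:smooth}). It is shown to be a submersion by Sard's theorem, because its
critical set is invariant under a dense group of translations (Proposition
\ref{prop:submersion}). Gogolev and Rodriguez Hertz \cite{GRH} use the same dense
group in another rigidity problem for expanding maps.

Like \cite{SY}, we start from the theorem of Gromov and Shub and from Mal'cev's basic
facts on lattices. The other results we quote are Northcott's theorem, Sard's
theorem, the interpolation inequality for $C^r$ norms and interior elliptic
regularity.

\subsection{Exponential mixing on nilmanifolds}
Let $\Gamma$ be a lattice in $G$, let $d=\dim G\geq1$, and fix an inner product on
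the Lie algebra $\Lg$. A continuous function on $G$ is {\em periodic} if it is left
invariant under a finite index subgroup of $\Gamma$. For two such functions, let
$\langle f,g\rangle$ be the mean of $f\bar g$ over a common compact quotient.

Let $\Lambda$ be the group of continuous homomorphisms $\eta:G\to\R$ with
$\eta(\Gamma)\subset\Z$. It is a lattice in the dual of $\Lg/[\Lg,\Lg]$, and $|\eta|$
denotes the norm of the linear form $\eta\circ\exp$. If $L\in\Aut(G)$ and $L\Gamma$
is commensurable with $\Gamma$, put
\[
\Delta(L)=\min\bigl\{|\eta|\,|\eta\circ L| :
 \eta\in\Lambda\setminus\{0\},\ \eta\circ L\in\Lambda\bigr\}.
\]

\begin{theorem}\label{thm:mixing}
There is a constant $C$ such that for every such $L$ and all
$f,g\in\smooth(\Gamma\backslash G)$,
\[
\bigl|\langle f,g\circ L\rangle-\langle f,1\rangle\langle 1,g\rangle\bigr|
\leq C\,\Delta(L)^{-1/9}\,\|f\|_{C^1}\|g\|_{C^{d+2}} .
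\]
\end{theorem}

This estimate takes the place of the mixing theorem for solenoids in \cite{SY}. With
an unspecified exponent it follows from \cite[Proposition 2.1]{BV}, which B\'enard
and Varj\'u, building on Gorodnik and Spatzier \cite{GS1,GS2}, deduce from
\cite{GT}. We prove it directly in about a page. The argument is a quantitative form
of the commutator method that goes back to Green \cite{Gre} and Parry \cite{Pa}, and
it is related to the shearing argument of Marcus \cite{Ma}.

\subsection{Organization of the paper}
In \S\ref{sec:prelim} we construct the linear model and choose a $\Z^2$ subgroup. In
\S\ref{sec:mixing} we prove Theorem \ref{thm:mixing} and deduce the density statement
that we need. In \S\ref{sec:leaves} we build two flags of foliations with smooth
leaves, and in \S\ref{sec:regularity} we intersect them and finish the proof of
Theorem \ref{thm:main}.

\begin{notation}
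We give $G$ a left invariant Riemannian metric, and the universal cover $\tM$ the
lift of a metric in which $\rho(a)$ expands. Elements of $\Lg$ are left invariant
vector fields, and an endomorphism of $G$ is denoted by the same letter as its
derivative. We put $\ee(t)=e^{2\pi i t}$. We write $X\ll Y$ for $X\leq CY$, where $C$
may depend on the objects already fixed, but not on the points, functions or times
that vary. A subscript, as in $\ll_r$, indicates a further dependence.
\end{notation}

\section{Preliminaries on expanding maps}\label{sec:prelim}

\subsection{The topological conjugacy}

\begin{theorem}[\cite{Sh,Gr}; see {\cite[Theorem 4.4]{De}}]\label{thm:gromov}
An expanding map of $M$ is topologically conjugate to a map of an infra-nilmanifold
$\Pi\backslash G$ induced by an invertible affine map of $G$.
\end{theorem}

We also use the following facts about a lattice $\Gamma\subset G$, see
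\cite[Chapter II]{Ra}. It is cocompact and $\log\Gamma$ spans $\Lg$. Every
homomorphism $\Gamma\to G$ extends uniquely to a continuous endomorphism of $G$.
Finally, $\Gamma$ meets each term of the lower central series in a lattice, and
projects to a lattice in the quotient by that term.

Apply Theorem \ref{thm:gromov} to $\rho(a)$ and lift the conjugacy to a homeomorphism
\[
u:G\to\tM .
\]
For a map $T:G\to G$ write $\widehat T=uTu^{-1}$. The maps $\widehat\gamma$,
$\gamma\in\Pi$, are the deck transformations of $\tM$.

The inverse of a lift of $\rho(a)$ is a contraction of $\tM$, so $\rho(a)$ has a
fixed point. Its fixed points are isolated, and hence form a finite $\rho$-invariant
set. Choose $N\geq1$ such that the $N$-th power of every self-map of this set is
idempotent. The image of any of its points under $\rho(N,\dots,N)$ is then fixed by
$\rho(a)$ and by all of $\rho(N\Z^k_+)$. After composing $u$ with a left translation
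and conjugating $\Pi$ accordingly, we may assume that $u(e)$ lies over such a point.
The lift of $\rho(a)$ fixing $u(e)$ is then $\widehat A$ for some $A\in\Aut(G)$.
Since $\widehat A^{-1}$ is a contraction, all eigenvalues of $A$ have modulus greater
than $1$.

Let $\Gamma$ be the intersection of the kernels of the finitely many homomorphisms
$\Pi\to Q$. It has finite index in $\Pi$ and lies in $G$, so it is a lattice in $G$.
Every endomorphism of $\Pi$ maps $\Gamma$ into itself. In particular
$A\Gamma\subset\Gamma$.

The map $u$ intertwines two cocompact isometric actions of $\Gamma$, so $u$ and
$u^{-1}$ are uniformly continuous. If $\dist(x,y)\leq\|A\|^{-n}$, then
$\dist(u(A^nx),u(A^ny))\ll1$, and therefore $\dist(u(x),u(y))\ll\lambda^{-n}$. Hence
there is $\theta\in(0,1]$ such that
\begin{equation}\label{eq:holder}
\dist(u(x),u(y))\ll\dist(x,y)^\theta\qquad\text{whenever }\dist(x,y)\leq1 .
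\end{equation}

\begin{lemma}\label{lem:minimal}
The group $\bigcup_{n\geq0}A^{-n}\Gamma$ is dense in $G$. A closed set
$\mathcal C\subset G$ with $\Gamma\mathcal C=\mathcal C=A\mathcal C$ is either empty
or all of $G$.
\end{lemma}

\begin{proof}
Write $G=\Gamma B$ with $B$ compact. Then $G=(A^{-n}\Gamma)(A^{-n}B)$, and $A^{-n}B$
shrinks to $e$. This gives density. If $x\in\mathcal C$ and $\gamma\in\Gamma$, then
$(A^{-n}\gamma)x=A^{-n}(\gamma A^nx)\in\mathcal C$.
\end{proof}

\subsection{Reduction to endomorphisms}
The next lemma is of a type due to Walters \cite{Wa}.

\begin{lemma}\label{lem:affine}
If $b\in\Z^k_+$ and $\widehat T$ is a lift of $\rho(b)$, then $T$ is affine and
descends to $\Gamma\backslash G$.
\end{lemma}

\begin{proof}
There is an endomorphism $T_*$ of $\Pi$ with $T\circ\gamma=T_*(\gamma)\circ T$. Since
$T_*\Gamma\subset\Gamma$, the map $T$ descends to $\Gamma\backslash G$. Put $g=T(e)$
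and $T_0(x)=g^{-1}T(x)$. On $\Gamma$ we have $T_0(\gamma)=g^{-1}T_*(\gamma)g$, so
$T_0$ agrees there with an endomorphism $L$ of $G$.

The maps $TA$ and $AT$ cover the same map of $\Pi\backslash G$, so they differ by an
element of $\Pi$. Thus $T_0A=A'T_0$ for an invertible affine map $A'$, which fixes
$e$ and so is an automorphism. The identity $LA=A'L$ holds on $\Gamma$, hence on $G$.
Therefore $T_0(A^{-n}\gamma)=(A')^{-n}L\gamma=L(A^{-n}\gamma)$ for $\gamma\in\Gamma$
and $n\geq0$. By Lemma \ref{lem:minimal}, $T_0=L$.
\end{proof}

\subsection{Standing assumption}
By Lemma \ref{lem:affine}, Theorem \ref{thm:main} will follow once we show that {\em
$u$ is a $\smooth$ diffeomorphism}. For this purpose we may replace $\rho$ by
$b\mapsto\rho(Nb)$, which is still genuinely higher rank, and $A$ by $A^N$. From now
on, then, every $\rho(b)$ has a lift $\widehat L_b$ fixing $u(e)$. The $L_b$ are
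endomorphisms of $G$ with
\[
L_b\Gamma\subset\Gamma,\qquad L_{b+b'}=L_bL_{b'},\qquad L_a=A .
\]

\subsection{The higher rank condition}
The commuting maps $\eta\mapsto\eta\circ L_b$ of $\Lambda\otimes\Q$ are
simultaneously triangular over a number field $\K\subset\mathbb C$. Let $\zeta_i(b)$
be their diagonal entries. The numbers $\zeta_i(a)$ are eigenvalues of $A$, so
$|\zeta_i(a)|>1$. Definition \ref{def:rank} is used only in the following lemma,
whose second part is the analogue of a result of Starkov \cite{St}.

\begin{lemma}\label{lem:rank}
\
\begin{enumerate}
\item Every $L_b$ is invertible, so that $b\mapsto L_b$ and the $\zeta_i$ extend to
homomorphisms defined on $\Z^k$.
\item There is $a'\in\Z^k$ such that $\Sigma=\Z a+\Z a'$ has rank two and every
$\zeta_i$ is injective on $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The action of the $L_b$ on $\Gamma\backslash G$ is a finite extension of $\rho$. Any
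nonzero invariant subgroup $\Lambda'\subset\Lambda$ defines a quotient of it, namely
the torus $\mathrm{Hom}(\Lambda',\R/\Z)$.

(1) If $L_b$ is not onto, it is not onto modulo $[G,G]$, because $G$ is nilpotent. So
$\Lambda'=\{\eta\in\Lambda:\eta\circ L_b=0\}$ is nonzero. On the corresponding torus,
$S=\{0\}\cup(b+\Z^k_+)$ acts through the $\Z_+$ action generated by the zero map.
This is excluded by Definition \ref{def:rank}.

(2) Suppose that $\ker\zeta_i$ has rank at least $k-1$. Let $\Lambda'$ consist of the
$\eta\in\Lambda$ with $\eta\circ L_b=\eta$ for all $b\in\ker\zeta_i$. These are
rational linear equations, and a joint eigenvector for $\zeta_i$ solves them, so
$\Lambda'\neq0$. Since $\zeta_i(a)$ has infinite order, $\Z a\oplus\ker\zeta_i$ has
finite index $n$ in $\Z^k$. Thus there is a homomorphism $m:\Z^k\to\Z$ such that
$L_{nb}$ acts on $\Lambda'\otimes\Q$ as $A^{m(b)}$. For $b\in\Z^k_+$ the determinant
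of this map is a nonzero integer, which forces $m(b)\geq0$. So $n\Z^k_+$ acts on the
corresponding torus through the $\Z_+$ action generated by $A$, and this is again
excluded.

Hence for each $i$ the span of $a$ and $\ker\zeta_i$ is a proper subspace of $\R^k$.
Any $a'\in\Z^k$ outside these finitely many subspaces has the required property.
\end{proof}

\begin{remark}
In \cite{SY} the maps $\rho(b)$ are treated as coverings throughout. For an action by
coverings, (1) is automatic, and our proof needs the higher rank condition only for
the sub-semigroups $n\Z^k_+$ and for algebraic torus quotients.
\end{remark}

For $b\in\Z^k_+$, the set of $x$ such that $u(x)$ is a critical point of
$\widehat L_b$ is closed and invariant under $\Gamma$ and $A^{\pm1}$. Since
$\widehat L_b$ is onto, Sard's theorem shows that this set is not $G$, so it is empty
by Lemma \ref{lem:minimal}. Thus $\rho(b)$ is a local diffeomorphism of the compact
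manifold $M$. It follows that for every $b\in\Z^k$ the map $\widehat L_b$ is a
diffeomorphism of $\tM$ with bounded derivatives of each order. Also, $L_b\Gamma$ is
commensurable with $\Gamma$. On $\Sigma$ we use the norm $|pa+qa'|=\max(|p|,|q|)$.

\subsection{Lyapunov exponents and the two flags}
Write $\Lg=\bigoplus_\chi\Lg_\chi$, where the {\em Lyapunov exponents} $\chi$ are
homomorphisms $\Sigma\to\R$ and all eigenvalues of $L_b$ on the invariant subspace
$\Lg_\chi\neq0$ have modulus $e^{\chi(b)}$. As $\chi(a)>0$, each exponent has a {\em
slope} $s(\chi)=\chi(a')/\chi(a)$, and
\begin{equation}\label{eq:slope}
\chi(qa'-pa)=\bigl(q\,s(\chi)-p\bigr)\chi(a).
\end{equation}
Let $s_1<\dots<s_l$ be the slopes that occur. The {\em coarse Lyapunov subspace}
$\Lv_j$ is the sum of the $\Lg_\chi$ of slope $s_j$. Put $\Lh_0=0$ and
\[
\Lh_j=\Lv_1\oplus\dots\oplus\Lv_j,\qquad \Lh^j=\Lv_j\oplus\dots\oplus\Lv_l .
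\]
We have $[\Lg_\chi,\Lg_{\chi'}]\subset\Lg_{\chi+\chi'}$, and the slope of
$\chi+\chi'$ is an average of $s(\chi)$ and $s(\chi')$ with positive weights. So
$\Lv_j$, $\Lh_j$ and $\Lh^j$ are subalgebras, and $\Lh_{j-1}$ is an ideal of $\Lh_j$.
We denote the corresponding connected subgroups by $V_j$, $H_j$ and $H^j$. Then
$H_l=H^1=G$ and $H_j\cap H^j=V_j$.

\subsection{Outline of the proof}
Suppose that the sets $u(xH_j)$ are smooth submanifolds, as they are for $j=l$. Take
$b=qa'-pa$ with $q$ large and $p/q$ just above $s_j$. The iterates of $\widehat L_b$
contract these submanifolds, so all their derivatives along them stay bounded. The
rate of mixing of $L_b$ grows with $q$, while its rate of contraction on $\Lv_j$ does
not. This lets us approximate the $\Lv_j$ coordinate of $u^{-1}$ on $u(xH_j)$ by
smooth functions so well that it must be smooth. Its level sets are the sets
$u(x'H_{j-1})$, and the induction continues. The same applies to the $H^j$.
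Intersecting the two flags shows that $u$ is smooth along each $V_j$, and this implies
that $u$ is smooth.

\section{Exponential mixing for the linear action}\label{sec:mixing}

\subsection{Proof of Theorem \ref{thm:mixing}}
The inner product of periodic functions is preserved by right translations, by left
translations by elements of $\Gamma$ or $L\Gamma$, and by composition with $L$. Let
$\|\cdot\|$ be the associated norm. Put $f'=f\circ L^{-1}$, so that
$\langle f,g\circ L\rangle=\langle f',g\rangle$. In this proof the implied constants
do not depend on $L$.

Let $G=G_1\supset\dots\supset G_s=Z$ be the nontrivial terms of the lower central
series. We argue by induction on $s$. Expand $g=\sum_\xi g_\xi$ in a Fourier series
along the central torus $Z/(Z\cap\Gamma)$. Here $\xi$ runs over the continuous
homomorphisms $Z\to\R$ that are integral on $Z\cap\Gamma$, and
$g_\xi(zx)=\ee(\xi(z))g_\xi(x)$ for $z\in Z$.

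If $s=1$, then $\langle f',g_0\rangle$ is exactly the main term. If $s>1$, we may
replace $f$ by its average along $Z$ in $\langle f',g_0\rangle$. The inductive
hypothesis for $G/Z$, which has the same $\Lambda$ and $\Delta(L)$, then gives the
main term with an admissible error. For $\xi\neq0$, integration by parts gives
$\|g_\xi\|_{C^1}\ll|\xi|^{-d-1}\|g\|_{C^{d+2}}$. It therefore suffices to assume that
$g=g_\xi$ with $\xi\neq0$, that $\|f\|_{C^1}=\|g\|_{C^1}=1$, and to prove
\begin{equation}\label{eq:mode}
|\langle f',g\rangle|\ll\bigl(|\xi|/\Delta(L)\bigr)^{1/9}.
\end{equation}

We attach to $\xi$ a nonzero $\eta\in\Lambda$ with $|\eta|\ll|\xi|$. If $s=1$, take
$\eta=\xi$. If $s>1$, fix in advance finitely many elements of $\Gamma\cap G_{s-1}$
whose logarithms span the Lie algebra of $G_{s-1}$. Since $Z=[G,G_{s-1}]$, for one of
them, say $\sigma=\exp Y$, the homomorphism
$\eta(x)=\xi(x\sigma x^{-1}\sigma^{-1})$ is nonzero. As these commutators are
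central,
\begin{equation}\label{eq:weyl}
g\bigl(y\,x\exp(\tau Y)\,y'\bigr)
=\ee(\tau\eta(x))\,g\bigl(y\exp(\tau Y)\,x\,y'\bigr)
\qquad(x,y,y'\in G,\ \tau\in\R).
\end{equation}
In both cases let $R=|\eta\circ L|$, and let $m$ be the least positive integer with
$m\,\eta\circ L\in\Lambda$. The definition of $\Delta(L)$, applied to $m\eta$, gives
\begin{equation}\label{eq:mR}
m^2R\geq\Delta(L)/|\eta| .
\end{equation}

{\em Averaging on the left.} The image of $\eta(L\Gamma)$ in $\R/\Z$ is cyclic of
order $m$. Choose $\alpha\in L\Gamma$ with $\eta(\alpha)\equiv1/m$ modulo $1$, and put
$g^{(j)}(x)=g(\alpha^jx)$ for $0\leq j<m$. If $s>1$, then \eqref{eq:weyl} gives
$g^{(j)}(\sigma x)=\ee(j/m)g^{(j)}(x)$, so the $g^{(j)}$ are pairwise orthogonal. If
$s=1$, then $g^{(j)}=\ee(j/m)g$. In either case their average has norm at most
$m^{-1/2}$. Since $f'$ is left invariant under $L\Gamma$, we have
$\langle f',g^{(j)}\rangle=\langle f',g\rangle$ for all $j$. Hence
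\begin{equation}\label{eq:left}
|\langle f',g\rangle|\leq m^{-1/2}.
\end{equation}

{\em Averaging on the right.} Choose a unit vector $X\in\Lg$ with
$\eta(\exp LX)=R$, and let $U_t$ be the unitary operator of right translation by
$\exp(tLX)$. We claim that for $T>0$,
\begin{equation}\label{eq:average}
\Bigl\|\frac1T\int_0^TU_tg\dd t\Bigr\|\ll(RT)^{-1/4}.
\end{equation}
If $s=1$, this is clear from $U_tg=\ee(Rt)g$. If $s>1$, differentiating
\eqref{eq:weyl} in $\tau$ gives
\[
U_tYg-YU_tg=2\pi iRt\,U_tg .
\]
Pair this with $g$. As $Y$ is skew-symmetric, we get $R|t|\,|\langle U_tg,g\rangle|\ll1$.
Together with the trivial bound this gives
$|\langle U_tg,U_{t'}g\rangle|\ll(R|t-t'|)^{-1/2}$, and \eqref{eq:average} follows by
integrating in $t$ and $t'$. On the other hand,
$U_{-t}f'(x)=f(L^{-1}(x)\exp(-tX))$, so $\|U_{-t}f'-f'\|\ll|t|$. Therefore
$|\langle f',g\rangle|\ll T+(RT)^{-1/4}$, and the choice $T=R^{-1/5}$ gives
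\begin{equation}\label{eq:right}
|\langle f',g\rangle|\ll R^{-1/5}.
\end{equation}

Since $\min(m^{-1/2},R^{-1/5})\leq(m^2R)^{-1/9}$, the estimates \eqref{eq:mR},
\eqref{eq:left} and \eqref{eq:right} imply \eqref{eq:mode}. \qed

\subsection{Exponential density}
The following height argument is close to the one used for automorphisms in
\cite[\S\S3--5]{BV}.

\begin{lemma}\label{lem:height}
There is $c_0>0$ such that $\Delta(L_b)\gg e^{c_0|b|}$ for all $b\in\Sigma$.
\end{lemma}

\begin{proof}
Let $\hgt$ be the logarithmic Weil height. By the product formula,
$\hgt(\beta)=\frac12\sum_v\bigl|\log|\beta|_v\bigr|$ for $\beta\in\K^\times$, the sum
running over the normalized absolute values of $\K$. So $b\mapsto\hgt(\zeta_i(b))$
extends to a seminorm on $\Sigma\otimes\R$. By Northcott's theorem
\cite[Theorem 1.6.8]{BG}, $\K$ has only finitely many elements of height below any
given bound. Since $\zeta_i$ is injective on $\Sigma$, every ball of the seminorm
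contains only finitely many points of $\Sigma$. The seminorm therefore cannot vanish
on a line, and there is $c_0>0$ with $\hgt(\zeta_i(b))\geq c_0|b|$ for all $i$ and $b$.

Let $\ell_i:\Lambda\to\K$ be the coordinates in the triangularizing basis, ordered so
that $\ell_i(\eta\circ L_b)-\zeta_i(b)\ell_i(\eta)$ is a linear combination of
$\ell_1(\eta),\dots,\ell_{i-1}(\eta)$. Suppose that $\eta$ and $\eta\circ L_b$ lie in
$\Lambda\setminus\{0\}$, and take the first $i$ with $\ell_i(\eta)\neq0$. Then
$\zeta_i(b)=\ell_i(\eta\circ L_b)/\ell_i(\eta)$. The value of a fixed linear form at
a nonzero lattice vector $\eta$ has height at most $\log|\eta|+O(1)$. Hence
$c_0|b|\leq\log|\eta\circ L_b|+\log|\eta|+O(1)$.
\end{proof}

Mixing will be used only through the following consequence.

\begin{corollary}\label{cor:density}
There is $c>0$ such that the following holds for all but finitely many $b\in\Sigma$.
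For any $x,w\in G$ there are $z\in G$ and $\gamma,\gamma'\in\Gamma$ with
\[
\dist(z,x)<e^{-c|b|},\qquad\dist\bigl(\gamma'L_b(\gamma z),w\bigr)<e^{-c|b|}.
\]
\end{corollary}

\begin{proof}
Let $\delta=e^{-c|b|}$. Take bump functions $f$ and $g$ of mean $1$ on
$\Gamma\backslash G$, supported in the open $\delta$-balls about $\Gamma x$ and
$\Gamma w$, with $\|f\|_{C^1}\|g\|_{C^{d+2}}\ll\delta^{-3d-3}$. If $(3d+3)c<c_0/9$ and
$|b|$ is large, Theorem \ref{thm:mixing} and Lemma \ref{lem:height} give
$\langle f,g\circ L_b\rangle\neq0$. So $f$ and $g\circ L_b$ are both nonzero at some
point, which is the required $\gamma z$.
\end{proof}

\section{Lyapunov flags and smooth leaves}\label{sec:leaves}

In this section we show that both flags are carried by $u$ to foliations with smooth
leaves.

\begin{definition}\label{def:leaves}
A connected Lie subgroup $H\subset G$ {\em has smooth leaves} if every point of $G$
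has a neighborhood $O$ with the following property. There are $\smooth$ embeddings
$\iota_x$, $x\in O$, of the closed unit ball of $\R^{\dim H}$ into $\tM$, depending
continuously on $x$ in the $\smooth$ topology, such that $\iota_x(0)=u(x)$ and the
image of $\iota_x$ lies in the {\em leaf} $W(x)=u(xH)$.
\end{definition}

The group $G$ has smooth leaves. If $H$ has smooth leaves then, by invariance of
domain, each $W(x)$ is a closed smooth submanifold and $\iota_x$ is a chart for it.
The group $\Gamma$ permutes the leaves and acts cocompactly by isometries, and
$u^{\pm1}$ are uniformly continuous. So we may choose a chart $\iota_x$ for every
$x\in G$ in such a way that these charts and their inverses have uniformly bounded
derivatives of each order, and $\iota_x$ covers the part of $W(x)$ lying within a
fixed distance of $u(x)$. In particular, for some small $\epsilon>0$ the nearest point
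projections
\[
P_x:B(u(x),2\epsilon)\to W(x)
\]
are well defined and smooth, with derivatives of each order bounded uniformly in $x$.

\subsection{Contraction along the leaves}

\begin{lemma}\label{lem:contract}
Let $b\in\Sigma$ and $F=\widehat L_b$. Suppose that $H$ has smooth leaves, that
$L_bH=H$, and that all eigenvalues of $L_b$ on the Lie algebra of $H$ have modulus
less than $1$. Let $m_n$ be the supremum of the norm of $DF^n$ on the tangent spaces
of the leaves. Then $m_n\to0$. Moreover, for each $r\geq1$ the derivatives of order $r$
of $F^n$ along the leaves are bounded uniformly in $n\geq0$ and in the point.
\end{lemma}

\begin{proof}
The sequence $m_n$ is submultiplicative. Let $\mu_0=\lim m_n^{1/n}$, and suppose that
$\mu_0\geq1$. Fix $\mu>\mu_0$, so that $m_n\ll\mu^n$. Let $\omega:[0,1]\to W(x)$ be a
unit speed geodesic of a leaf starting at $u(x)$, and put $\omega_n=F^n\circ\omega$.
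The curve $x^{-1}u^{-1}(\omega)$ lies in a fixed compact subset of $H$. So by
\eqref{eq:holder} the diameter of $\omega_n$ is $\ll\tau^{2n}$, where $\tau<1$ does
not depend on $\mu$ or $\omega$. By the chain rule, the acceleration of $\omega_n$ in
its leaf is
\[
\ll\sum_{i<n}m_{n-1-i}\,m_i^2\ll\mu^{2n}.
\]
For large $n$ the curve $\omega_n$ lies in one leaf chart, and there
$|\omega_n''|\ll\mu^{2n}+m_n^2\ll\mu^{2n}$. Taylor's formula on $[0,t]$ gives
\[
|\omega_n'(0)|\ll\tau^{2n}/t+t\mu^{2n}.
\]
Taking $t=(\tau/\mu)^n$ we obtain $m_n\ll(\tau\mu)^n$. So $\mu_0\leq\tau\mu$ for every
$\mu>\mu_0$, which is absurd. Thus $\mu_0<1$ and $m_n\to0$.

For the last statement we may replace $F$ by a power and assume that $m_1<1$. Let
$C_r(n)$ be the supremum of the norm of the $r$-th leafwise derivative of $F^n$,
computed in normal coordinates of the leaves at a point and at its image. For
$r\geq2$ the chain rule gives
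\[
C_r(n+1)\leq m_1C_r(n)+O_r\bigl((1+\max_{i<r}C_i(n))^r\bigr).
\]
So $\sup_nC_r(n)<\infty$, by induction on $r$.
\end{proof}

\subsection{Smoothness of one coordinate}
Fix $j\geq1$ and assume, in this subsection and the next, that $H_j$ has smooth leaves
$W(x)=u(xH_j)$. For $v\in G$ let $\pr(v)$ be the $\Lv_j$ component of $\log v$. The map
$\pr$ commutes with $L_b$ for $b\in\Sigma$. Define
\[
h_x:W(x)\to\Lv_j,\qquad h_x(u(xv))=\pr(v)\quad(v\in H_j).
\]
Although $u$ is so far only H\"older, $\pr(v)$ can be recovered smoothly from an
average over the points $u(wv)$.

\begin{lemma}\label{lem:average}
There are a bounded neighborhood $U$ of $e$ in $G$, a compact set $\Omega\subset G$,
and compactly supported $\smooth$ maps $\varphi:\tM\to\R$ and $\Theta:\Lg\to\Lv_j$ such
that
\[
\pr(v)=\Theta\Bigl(\int_\Omega\varphi(u(wv))\log w\dd w\Bigr)
\qquad\text{for all }v\in U .
\]
\end{lemma}

\begin{proof}
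Take $\varphi\geq0$ supported near $u(e)$, with $\int_G\varphi(u(w))\dd w=1$. Haar
measure on $G$ is bi-invariant, so
\[
K(v):=\int_G\varphi(u(wv))\log w\dd w=\int_G\varphi(u(w))\log(wv^{-1})\dd w .
\]
The second expression shows that $K:G\to\Lg$ is smooth, and that $DK(e)$ is close to
$-\mathrm{Id}$ if the support of $\varphi$ is small. So $K$ has a smooth local inverse.
Let $\Theta$ agree with $\pr\circ K^{-1}$ near $K(e)$, take $U$ small, and let $\Omega$
contain $u^{-1}(\operatorname{supp}\varphi)\,U^{-1}$.
\end{proof}

\begin{proposition}\label{prop:smooth}
The function $h_x$ is $\smooth$ on a ball of fixed radius about $u(x)$ in $W(x)$, and
its derivatives of each order are bounded there uniformly in $x$.
\end{proposition}

\begin{proof}
Fix $\kappa>\max_\chi\chi(a)$. With $\theta$ from \eqref{eq:holder} and $c$ from
Corollary \ref{cor:density}, choose an integer $q$ such that
\[
\theta cq\geq\kappa+1 .
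\]
Put $p=\lfloor qs_j\rfloor+1$, $b=qa'-pa$, $L=L_b$ and $F=\widehat L$. Since
$-1\leq qs_j-p<0$, formula \eqref{eq:slope} shows that all eigenvalues of $L$ on
$\Lh_j$ have modulus less than $1$, and that
\begin{equation}\label{eq:slow}
\|L^{-n}|_{\Lv_j}\|\ll e^{\kappa n}.
\end{equation}
Let $U'$ be a neighborhood of $e$ in $H_j$ such that $L^nU'\subset U$ for all $n\geq0$
and $u(xU')\subset B(u(x),\epsilon/2)$ for all $x$. From now on $n\geq n_0$, where
$n_0$ is large. Neither $n_0$ nor any implied constant will depend on $x$.

Fix $x$ and $n$, and let $\delta=e^{-cqn}$. Apply Corollary \ref{cor:density} to $nb$,
noting that $|nb|\geq qn$. For each $w\in\Omega$ we obtain $z\in G$ and
$\gamma,\gamma'\in\Gamma$ such that
\[
\dist(z,x)<\delta,\qquad\dist(w',w)<\delta,\qquad\text{where }w'=\gamma'L^n(\gamma z).
\]
The same triple $(z,\gamma,\gamma')$ serves for all nearby $w$, so we may take it
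constant on each piece of a finite Borel partition of $\Omega$. Define
\[
F_w=\widehat{\gamma'}\circ F^n\circ\widehat\gamma\circ P_z
:B(u(x),\epsilon)\to\tM .
\]
The image of $P_z$ lies in one leaf, and the deck transformations are isometries
permuting the leaves. So by Lemma \ref{lem:contract}, {\em the derivatives of $F_w$ of
each order are bounded independently of $x$, $w$ and $n$}.

Let $v\in U'$. The projection $P_z$ fixes $u(zv)$, so $F_w(u(zv))=u(w'L^nv)$. Right
translations by the elements of the bounded set $U$ are uniformly Lipschitz. Hence by
\eqref{eq:holder}, $u(zv)$ is within $O(\delta^\theta)$ of $u(xv)$, and $u(w'L^nv)$ is
within $O(\delta^\theta)$ of $u(wL^nv)$. Since the $F_w$ are uniformly Lipschitz,
\begin{equation}\label{eq:close}
\dist\bigl(F_w(u(xv)),\,u(wL^nv)\bigr)\ll\delta^\theta\leq e^{-(\kappa+1)n}.
\end{equation}
Now Lemma \ref{lem:average}, applied to $L^nv\in U$, says that
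\[
h_x(u(xv))=L^{-n}\pr(L^nv)
=L^{-n}\Theta\Bigl(\int_\Omega\varphi(u(wL^nv))\log w\dd w\Bigr).
\]
We compare this with the smooth function
\[
\psi_n(y)=L^{-n}\Theta\Bigl(\int_\Omega\varphi(F_w(y))\log w\dd w\Bigr),
\qquad y\in B(u(x),\epsilon).
\]
By \eqref{eq:slow}, \eqref{eq:close} and the bounds on $F_w$,
\[
\sup_{u(xU')}|\psi_n-h_x|\ll e^{-n},\qquad
\|\psi_n\|_{C^r}\ll_re^{\kappa n}\quad\text{for every }r .
\]

The exponent $\kappa$ does not depend on $r$, so we can conclude as in Bernstein's
converse theorem of approximation theory. Work in the chart $\iota_x$, on a ball of
fixed radius whose image lies in $u(xU')$. For $i\geq1$ and $r\geq2(\kappa+1)i$, the
interpolation inequality
$\|\psi\|_{C^i}\ll_r\|\psi\|_{C^0}^{1-i/r}\|\psi\|_{C^r}^{i/r}$ gives
\[
\|\psi_{n+1}-\psi_n\|_{C^i}\ll_re^{-n+(\kappa+1)ni/r}\leq e^{-n/2}.
\]
So the series $h_x=\psi_{n_0}+\sum_{n\geq n_0}(\psi_{n+1}-\psi_n)$ converges in every
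$C^i$ norm, with bounds independent of $x$.
\end{proof}

\subsection{Absence of critical points}

\begin{proposition}\label{prop:submersion}
Each $h_x$ is a $\smooth$ submersion. For a family of charts as in Definition
\ref{def:leaves}, the restriction of $h_x\circ\iota_x$ to a small ball about $0$
depends continuously on $x$ in the $\smooth$ topology. The group $H_{j-1}$ has smooth
leaves.
\end{proposition}

\begin{proof}
The map $\exp\circ\,\pr:H_j\to V_j$ is a homomorphism with kernel $H_{j-1}$. So
$h_x^{-1}(0)=u(xH_{j-1})$, and for $v\in H_j$ the functions $h_x$ and $h_{xv}$ differ
by composition with a diffeomorphism of $\Lv_j$. By Proposition \ref{prop:smooth},
$h_x$ is therefore smooth on all of $W(x)$. Near $0$, the functions $h_x\circ\iota_x$
vary continuously in $C^0$ and are, locally in $x$, bounded in every $C^r$. Hence they
vary continuously in $\smooth$.

It follows that the set $\mathcal C$ of $x\in G$ for which $Dh_x$ is not onto at $u(x)$
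is closed. It is invariant under $\Gamma$ and $A^{\pm1}$, because
\[
h_{\gamma x}\circ\widehat\gamma=h_x,\qquad h_{Ax}\circ\widehat A=A\circ h_x .
\]
If $\mathcal C=G$, then every point of $W(e)$ is critical for the surjection
$h_e:W(e)\to\Lv_j$, contrary to Sard's theorem. By Lemma \ref{lem:minimal},
$\mathcal C$ is empty, so every $h_x$ is a submersion. The implicit function theorem,
applied to the equation $h_x\circ\iota_x=0$ with the continuous parameter $x$, now
provides the charts of Definition \ref{def:leaves} for $H_{j-1}$.
\end{proof}

\begin{corollary}\label{cor:flags}
All the groups $H_j$ and $H^j$ have smooth leaves, and Proposition
\ref{prop:submersion} holds for every $j$.
\end{corollary}

\begin{proof}
For the $H_j$, use descending induction starting from $H_l=G$. Replacing $a'$ by $-a'$
reverses the order of the slopes and gives the statement for the $H^j$.
\end{proof}

\section{Regularity of the conjugacy}\label{sec:regularity}

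\subsection{Coarse Lyapunov directions}

\begin{proposition}\label{prop:directions}
For each $j$ and each $x\in G$, the map $X\mapsto u(x\exp X)$ is $\smooth$ near $0$ in
$\Lv_j$, and its derivatives at $0$ are continuous in $x$.
\end{proposition}

\begin{proof}
Let $E_i$ and $E^i$ be the tangent distributions of the leaves of $H_i$ and $H^i$. We
first check that $E_{j-1}\cap E^j=0$, which is trivial for $j=1$. For $j>1$ take
$b=qa'-pa$ with $q>0$ and $s_{j-1}<p/q<s_j$, and let $F=\widehat L_b$. By
\eqref{eq:slope} and Lemma \ref{lem:contract}, $DF^n$ tends to $0$ on $E_{j-1}$, while
$DF^{-n}$ is uniformly bounded on the invariant distribution $E^j$. So a vector $\nu$
in the intersection satisfies $|\nu|\ll|DF^n\nu|\to0$.

Counting dimensions, we get $T\tM=E_{j-1}\oplus E^j$. As $E_{j-1}\subset E_j$, the
leaves $u(xH_j)$ and $u(xH^j)$ are transverse. Their intersection $u(xV_j)$ is thus a
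smooth submanifold. Its tangent space $E_j\cap E^j$ is a complement in $E_j$ to
$E_{j-1}=\ker Dh_x$. Hence $h_x$ restricts to a local diffeomorphism
$u(xV_j)\to\Lv_j$, and the inverse of this restriction is $X\mapsto u(x\exp X)$. The
charts of both leaves and the function $h_x$ vary continuously with $x$ in the
$\smooth$ topology. By the implicit function theorem, so does this inverse.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We combine the different directions by means of an elliptic operator, as in
\cite{LMM}. On $G$ these directions are given by smooth vector fields, so the classical
theory is enough.

Choose a basis $X_1,\dots,X_d$ of $\Lg$ with each $X_i$ in some $\Lv_j$. Let
$\varphi\in\smooth(\tM)$ and $\Phi=\varphi\circ u$. By Proposition
\ref{prop:directions}, all the derivatives $X_i^m\Phi$ exist along the flow lines of
$X_i$ and are continuous on $G$. They are therefore also derivatives in the sense of
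distributions. For each $m\geq1$ the operator
\[
\mathcal D_m=X_1^{2m}+\dots+X_d^{2m}
\]
is elliptic with smooth coefficients, and $\mathcal D_m\Phi$ is continuous. By interior
elliptic regularity, $\Phi$ has locally square integrable derivatives up to order
$2m$. Since $m$ is arbitrary, $\Phi$ is $\smooth$. Since $\varphi$ is arbitrary, $u$ is
$\smooth$.

The critical set of $u$ is closed. It is invariant under $\Gamma$ and $A^{\pm1}$,
because $u\gamma=\widehat\gamma u$ and $uA=\widehat Au$. By Sard's theorem it is not
$G$, so it is empty by Lemma \ref{lem:minimal}. Thus $u$ is a $\smooth$ diffeomorphism,
and it descends to a diffeomorphism $\Pi\backslash G\to M$. By Lemma
\ref{lem:affine}, this diffeomorphism conjugates every element of the original action
$\rho$ to an affine map. \qed

\end{document}
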